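\documentclass[11pt]{article}
\usepackage[a4paper,vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Mopt}{\mathbb{M}_{\mathrm{opt}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the local convergence\\ of maximum weight matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enriquez, Liu, M\'enard and Perchet proved that if weighted random graphs converge locally to a unimodular Bienaym\'e--Galton--Watson tree with i.i.d.\ atomless weights, then so do their maximum weight matchings, and that the limit is the only optimal unimodular matching of the tree. We give a short and elementary proof of both statements. It rests on the fact that the message passing equations on the tree have a single solution. We obtain this by computing one probability in two ways, and then using two nearby points in the support of the weight law. No regularity of this support is needed, and no second moment of the degrees.
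\end{abstract}

\paragraph{Keywords:} Maximum weight matching, local convergence, unimodular trees, correlation decay.

\paragraph{Mathematics Subject Classification:} 05C70, 05C80, 60C05, 60K35.

\tableofcontents

\section{Introduction}

The asymptotic study of matchings in sparse random graphs began with Karp and Sipser \cite{KS}, who found the matching number of the Erd\H{o}s--R\'enyi graph. For weighted problems the main tool has been the objective method of Aldous \cite{A92,A01,AS}: one passes to the local limit and solves the problem there by message passing. Gamarnik, Nowicki and Swirszcz \cite{GNS} did this for exponential weights on Erd\H{o}s--R\'enyi and random regular graphs. Enriquez, Liu, M\'enard and Perchet \cite{ELMP} then treated all integrable atomless weights, on graphs whose local limit is a unimodular Bienaym\'e--Galton--Watson (UBGW) tree. The purpose of this note is to give a simpler proof of their theorems.

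Throughout, $\pi$ is a law on $\mathbb Z_+$ with mean $m\in(0,\infty)$ and generating function $\phi$. We put $\hat\pi(k)=(k+1)\pi(k+1)/m$ and write $\hat\phi$ for the generating function of $\hat\pi$. We fix an \emph{atomless} law $\omega$ on $\mathbb R$, and denote by $\T$ the UBGW tree with degree law $\pi$ and i.i.d.\ edge weights $w$ of law $\omega$. It may be rooted at a vertex $o$ or at a directed edge $\vec o$. When $\omega$ is integrable, a unimodular matching $\M$ of $\T$ is called \emph{optimal} if it maximises
\[
\perf(\M)=\E\big[w(\vec o)\,\mathbf 1_{\vec o\in\M}\big]
\]
among unimodular matchings. Section~\ref{sec:defs} recalls the definitions.

Message passing asks for numbers $Z(u,v)$, one for each directed edge, such that
\begin{equation}\label{eq:rec}
Z(u,v)=\max\Big(0,\ \max_{x\sim v,\ x\neq u}\big(w(v,x)-Z(v,x)\big)\Big),
\end{equation}
where $\max\emptyset=-\infty$. It then selects edges by the rule
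\begin{equation}\label{eq:rule}
\{u,v\}\in\Mopt\iff w(u,v)>Z(u,v)+Z(v,u).
\end{equation}

\begin{theorem}[The optimal matching of the tree]\label{th:tree}
Almost surely, \eqref{eq:rec} has exactly one solution on $\T$, and \eqref{eq:rule} defines a matching $\Mopt$. If $\omega$ is integrable, then $\Mopt$ is an optimal unimodular matching, and every optimal unimodular matching equals $\Mopt$ almost surely. In particular, the optimal matching is unique in law.
\end{theorem}

The main result identifies $\Mopt$ as the limit of the finite optimisers.

\begin{theorem}[Local convergence]\label{th:main}
Let $(G_n,w_n)$ be finite random weighted graphs, rooted either at a vertex or at a directed edge, which converge in law for the local topology to the corresponding version of $(\T,w)$. Let $M_n$ be any maximum weight matching of $G_n$. Then $(G_n,w_n,M_n)$ converges in law to $(\T,w,\Mopt)$ for the local topology.
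\end{theorem}

These statements contain Theorems~1 and~2 of \cite{ELMP}. Three assumptions of the latter are not needed: that $\omega$ is integrable, that the root is uniform, and that $2|E_n|/|V_n|\to m$.

The law of the limit is explicit in terms of the distributional equation
\begin{equation}\label{eq:law}
Z\overset{\text{law}}{=}\max\Big(0,\ \max_{1\le i\le N}(w_i-Z_i)\Big),
\end{equation}
in which $N\sim\hat\pi$, the $w_i\sim\omega$ and the copies $Z_i$ of $Z$ are independent. The next result is Theorem~3 of \cite{ELMP}, without its hypotheses on the mean of $\hat\pi$ and on the non-singularity of $\omega$.

\begin{theorem}[The law of the messages]\label{th:law}
Exactly one law $\zeta$ solves \eqref{eq:law}. It is the law of the message carried by an edge of $\T$ pointing away from the root.
\end{theorem}

\begin{coro}\label{cor:density}
Let $W\sim\omega$ and $Z,Z'\sim\zeta$ be independent, and let $q=\Prob(W\le Z)$, so that $\hat\phi(q)=\Prob(Z=0)$. In the edge-rooted case of Theorem~\ref{th:main}, the probability that the root belongs to $M_n$ tends to
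\[
\Prob(W>Z+Z')=\frac{1-\phi(q)}{m}.
\]
\end{coro}

\bigskip

Let us compare this note with earlier proofs. The argument of \cite{ELMP} leaves open whether \eqref{eq:rec} has a unique solution. It builds one solution with extra randomness, starting from Schauder's theorem. It then adds self-loops in order to adapt the optimality proof of \cite{A01}, rules out infinite alternating paths, and carries the matching back to $G_n$ by rounding a nearly doubly stochastic matrix. None of these steps appears below.

We follow instead the plan of \cite{GNS}, which reduces local convergence to the equality of the limits of the even and odd iterates of \eqref{eq:rec}. Lam and Sen \cite{LS} proved the corresponding decay of correlations on trees of bounded degree with exponential weights. The closest work is that of Kang and Liu \cite{KL}, who carry out the same plan on UBGW trees by means of an analytic invariant of the extremal messages. They also allow vertex weights, and they already dispense with the integrability of $\omega$. They assume, however, that $\pi$ has a second moment and that the support of $\omega$ is convex near its supremum, so their theorem does not cover all the cases of \cite{ELMP}.

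Our comparison of the two limits, Lemma~\ref{lem:key}, has two steps. The first computes one probability in two ways. The idea is not ours: it is a probabilistic form of the symmetry with which Salez \cite[Proposition~1]{S} reproved a theorem of W\"astlund \cite{W}, and it should be compared with the invariant of \cite{KL}. In Salez's setting the symmetry ends the proof. Here it only shows that two distribution functions agree at $0$. The second step spreads this equality to the whole line. It uses nothing about $\omega$ except that its support contains pairs of arbitrarily close points, and this is what gives the full statement at no extra cost. The rest relies on two standard devices: freezing a matching outside a ball, as in \cite[Section~2.1]{LS}, and improving it in randomly placed disjoint balls, in the spirit of \cite{NO,EL}.

\paragraph{Organisation of the paper}
Section~\ref{sec:defs} fixes the definitions. Section~\ref{sec:tree} proves that $\Mopt$ is the only matching of $\T$ that cannot be improved inside a ball, and deduces Theorem~\ref{th:tree}. Theorem~\ref{th:main} follows in Section~\ref{sec:finite}; its proof does not use unimodularity. Sections~\ref{sec:law} and~\ref{sec:appl} prove Theorem~\ref{th:law} and Corollary~\ref{cor:density}.

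\section{Matched graphs and unimodularity}\label{sec:defs}

This section contains only standard material, for which we refer to \cite{AL,AS}.

\subsection{Local topology and local gains}

Graphs are locally finite and carry real edge weights. We write $w(A)$ for the total weight of a finite set $A$ of edges, $\OPT(F)$ for the largest weight of a matching of a finite graph $F$, and $B_r(v)$ for the subgraph induced by the vertices within distance $r$ of $v$. A rooted graph is identified with the component of its root, up to isomorphism. If the root is a directed edge, $o$ denotes its origin.

Rooted weighted graphs with a matching converge \emph{locally} if, for each $r$, their balls $B_r(o)$ can eventually be identified with that of the limit, so that the roots and matchings agree and the weights converge. The space is Polish. A ball carries finitely many matchings, so a diagonal argument gives:
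\begin{itemize}
\item[(T)] A tight family of random rooted weighted graphs remains tight when each graph is equipped with an arbitrary random matching.
\end{itemize}

Let $M$ be a matching. Denote by $B_r^M(v)$ the graph obtained from $B_r(v)$ by deleting the vertices that $M$ matches to the outside of $B_r(v)$. Only vertices at distance exactly $r$ from $v$ can be deleted. Replacing the edges of $M$ inside $B_r(v)$ by any matching of $B_r^M(v)$ produces a matching. The largest \emph{gain} from such a replacement is
\[
\gamma_r(v)=\OPT\big(B_r^M(v)\big)-w\big(M\cap B_r(v)\big)\ \ge 0 .
\]
The function $\gamma_r(o)$ is continuous for the local topology, since it depends only on $B_{r+1}(o)$ and is a maximum of finitely many linear functions of the weights.

\subsection{UBGW trees and unimodular matchings}

In the vertex-rooted tree $\T$, the vertices have independent numbers of children, with law $\pi$ at the root and $\hat\pi$ elsewhere. Given the tree, the weights are i.i.d.\ with law $\omega$. The edge-rooted tree consists of two independent Bienaym\'e--Galton--Watson trees with offspring law $\hat\pi$, joined at their roots by $\vec o$ and weighted in the same way. The two versions are related by
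\begin{equation}\label{eq:bias}
\E\big[f(\T,\vec o)\big]=\frac1m\,\E\Big[\sum_{x\sim o}f\big(\T,(o,x)\big)\Big].
\end{equation}

A random vertex-rooted graph $(G,o)$, possibly with marks, is \emph{unimodular} if it satisfies the mass transport principle
\[
\E\Big[\sum_v f(G,o,v)\Big]=\E\Big[\sum_v f(G,v,o)\Big]
\]
for all measurable, isomorphism-invariant $f\geq0$. We use the following basic facts \cite{AL}. The tree $\T$ is unimodular. Unimodularity is preserved by weak limits, by adding i.i.d.\ vertex labels, and by changing the marks according to a measurable rule that ignores the root.

A \emph{unimodular matching} of $\T$ is a unimodular random matched tree $(\T,o,w,\M)$ in which $(\T,o,w)$ has the law above. The matching may depend on additional randomness. Edge-rooted unimodular matchings correspond bijectively to vertex-rooted ones through \eqref{eq:bias}, so it suffices to consider the latter. Writing $w_\M(x)$ for the weight of the edge of $\M$ at $x$, or $0$ if there is none, we have
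\[
m\perf(\M)=\E\big[w_\M(o)\big].
\]

\section{The optimal matching of a UBGW tree: Theorem~\ref{th:tree}}\label{sec:tree}

We work with the vertex-rooted tree. By \eqref{eq:bias}, any almost sure property that does not involve the root also holds for the edge-rooted tree.

\subsection{Extremal messages}

Let $T$ be a weighted forest. For a directed edge $(u,v)$, let $T_{(u,v)}$ be the component of $v$ once the edge $\{u,v\}$ is removed. Write \eqref{eq:rec} as $Z=\Phi Z$, and set $Z_0=0$ and $Z_{k+1}=\Phi Z_k$. The value $Z_k(u,v)$ depends only on the first $k$ generations of $T_{(u,v)}$.

The map $\Phi$ reverses order and takes nonnegative values. By induction, the even iterates increase, the odd iterates decrease, $Z_{2k}\le Z_{2k+1}$, and
\begin{equation}\label{eq:sandwich}
Z_{2k}\le Y\le Z_{2k+1}\qquad\text{for every solution $Y$ of \eqref{eq:rec} and every $k$.}
\end{equation}
Let $Z^-=\lim Z_{2k}$ and $Z^+=\lim Z_{2k+1}$. Degrees are finite, so we may pass to the limit:
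\begin{equation}\label{eq:cycle}
0\le Z^-\le Z^+<\infty,\qquad Z^+=\Phi Z^-,\qquad Z^-=\Phi Z^+ .
\end{equation}

Call $T$ \emph{generic} if $Z^-=Z^+$ on every directed edge, and if the common value $Z$ satisfies $w(u,v)\neq Z(u,v)+Z(v,u)$ on every edge. By \eqref{eq:sandwich} and \eqref{eq:cycle}, $Z$ is then the only solution of \eqref{eq:rec}.

On a generic tree, \eqref{eq:rule} reads $w(u,v)-Z(u,v)>Z(v,u)$. By \eqref{eq:rec}, this says that $v$ is the unique maximiser of $x\mapsto w(u,x)-Z(u,x)$ among the neighbours of $u$, and that the maximum is positive. Hence $\Mopt$ is a matching. It is a measurable function of the weighted tree.

\subsection{The extremal messages coincide}

\begin{prop}\label{prop:generic}
The tree $\T$ is almost surely generic.
\end{prop}

The proof comes down to the following statement about two random variables.

\begin{lemma}\label{lem:key}
Let $0\le Z^-\le Z^+$ be real random variables such that, for both choices of sign,
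\begin{equation}\label{eq:lawcycle}
Z^\pm\overset{\text{law}}{=}\max\Big(0,\ \max_{1\le i\le N}(w_i-Z_i^\mp)\Big),
\end{equation}
where $N\sim\hat\pi$, the $w_i\sim\omega$ and the copies $Z_i^\mp$ of $Z^\mp$ are independent. Then $Z^-=Z^+$ almost surely.
\end{lemma}

\begin{proof}
If $N=0$ almost surely, both variables vanish. We may therefore assume that $\hat\phi$ is strictly increasing on $[0,1]$. Take $W\sim\omega$ independent of $(Z^-,Z^+)$, and put
\[
g_\pm(t)=\Prob(W-Z^\pm\le t),\qquad \Delta(t)=\Prob(Z^-\le t<Z^+).
\]
Since $\E[Z^+-Z^-]=\int\Delta$, we have to show that $\Delta\equiv0$. Clearly $\Delta=0$ on $(-\infty,0)$. By \eqref{eq:lawcycle},
\begin{equation}\label{eq:D1}
\Delta(t)=\hat\phi(g_+(t))-\hat\phi(g_-(t))\qquad(t\ge0).
\end{equation}
Because $\omega$ has no atoms, the functions $g_\pm$ are continuous and
\begin{equation}\label{eq:D2}
g_+(t)-g_-(t)=\Prob(Z^-<W-t\le Z^+)=\E\big[\Delta(W-t)\big].
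\end{equation}

\smallskip\noindent\emph{Step 1: $\Delta(0)=0$.}
Let $A$ and $B$ have the laws of $Z^-$ and $Z^+$, with $A,B,W$ independent. Expanding $B$ by \eqref{eq:lawcycle} gives
\[
\Prob(W>A+B)=\Prob\big(X_0>\max(0,X_1,\dots,X_N)\big),
\]
where $X_0=W-A,X_1,X_2,\dots$ are i.i.d.\ with distribution function $g_-$ and independent of $N$. Given $N$, the largest of $X_0,\dots,X_N$ is positive with probability $1-g_-(0)^{N+1}$. There are no ties, and by symmetry each index is equally likely to carry a positive maximum. Thus
\begin{equation}\label{eq:sym}
\Prob(W>A+B)=\E\left[\frac{1-g_-(0)^{N+1}}{N+1}\right].
\end{equation}
Expanding $A$ instead of $B$ gives the same formula with $g_+(0)$ in place of $g_-(0)$. The right-hand side is strictly decreasing in this quantity, so $g_-(0)=g_+(0)$. By \eqref{eq:D1}, $\Delta(0)=0$, and $\Delta$ is continuous on the whole of $\mathbb R$.

\smallskip\noindent\emph{Step 2: $\Delta(s)=0$ for every $s>0$.}
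The zeros of $\Delta$ can be reflected:
\begin{equation}\label{eq:reflect}
t\ge0,\quad \Delta(t)=0,\quad x\in\supp\omega\qquad\Longrightarrow\qquad\Delta(x-t)=0 .
\end{equation}
Indeed, \eqref{eq:D1} gives $g_+(t)=g_-(t)$. Then $\E[\Delta(W-t)]=0$ by \eqref{eq:D2}, and $\Delta$ is continuous and nonnegative.

If $\omega((s,\infty))=0$, then $Z^+\le s$ almost surely by \eqref{eq:lawcycle}, and $\Delta(s)=0$. Otherwise $\supp\omega\cap(s,\infty)$ is uncountable, so it contains points $x<x'$ with $\delta=x'-x$ as small as we like. If $t\in[0,s]$ is a zero of $\Delta$, two applications of \eqref{eq:reflect} show that $x-t\ge0$ is a zero, and then that
\[
x'-(x-t)=t+\delta
\]
is a zero. Starting from $t=0$, we reach a zero within $\delta$ of $s$. By continuity, $\Delta(s)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
If $(u,v)$ points away from the root, then $\T_{(u,v)}$ is a weighted Bienaym\'e--Galton--Watson tree with offspring law $\hat\pi$. By \eqref{eq:cycle} and the branching property, the pair $Z^\pm(u,v)$ satisfies \eqref{eq:lawcycle}. So, almost surely, $Z^-=Z^+$ on all such edges.

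If $(u,v)$ points towards the root, then $Z^\pm(u,v)$ is computed from $Z^\mp$ on edges that point away from the root and on at most one other edge, which is closer to the root. The equality therefore extends to all directed edges by induction on the distance to the root.

Finally, $Z(u,v)+Z(v,u)$ does not involve the weight $w(u,v)$, which is atomless and independent of the other weights. The two are thus almost surely different.
\end{proof}

\subsection{Matchings without local gain}

\begin{prop}\label{prop:rigid}
Let $M$ be a matching of a generic rooted tree $T$. If $\gamma_r(o)=0$ for all $r$, then $M=\Mopt$.
\end{prop}

\begin{proof}
We first recall the dynamic programme on a finite forest $F$. Put
\[
Y(u,v)=\OPT(F_{(u,v)})-\OPT(F_{(u,v)}-v).
\]
The forest $F_{(u,v)}-v$ is the disjoint union of the trees $F_{(v,x)}$ with $x\sim v$, $x\ne u$. Compared with its optimum, leaving $v$ unmatched gains $0$, and matching $v$ to $x$ gains at best $w(v,x)-Y(v,x)$. Hence $Y$ solves \eqref{eq:rec} on $F$. Moreover, the weight of the best matching of $F$ containing $\{u,v\}$, minus that of the best one avoiding it, is
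\begin{equation}\label{eq:diff}
w(u,v)-Y(u,v)-Y(v,u).
\end{equation}

Now fix an edge $\{u,v\}$ of $T$ and take $F=B_r^M(o)$, which contains $B_{r-1}(o)$. For fixed $k$ and large $r$, the iterates $Z_{2k}$ and $Z_{2k+1}$ at $(u,v)$ and $(v,u)$ are the same in $F$ as in $T$. So \eqref{eq:sandwich}, applied in $F$, shows that \eqref{eq:diff} tends to the nonzero number $w(u,v)-Z(u,v)-Z(v,u)$ as $r\to\infty$. Since $\gamma_r(o)=0$, the restriction of $M$ to $F$ has maximum weight. It therefore contains $\{u,v\}$ exactly when this number is positive.
\end{proof}

\subsection{Optimality and uniqueness}

The first assertion of Theorem~\ref{th:tree} follows from Proposition~\ref{prop:generic}. Assume now that $\omega$ is integrable, so that $S=\sum_{x\sim o}|w(o,x)|$ has finite mean.

\begin{proof}[End of the proof of Theorem~\ref{th:tree}]
The laws of unimodular matchings of $\T$ form a nonempty closed set, which is compact by (T). On this set $\perf$ is continuous, because $w_\M(o)$ is a continuous function dominated by $S$, whose law is fixed. So an optimal matching exists. It remains to prove that any optimal $\M$ equals $\Mopt$ almost surely.

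Fix $r\geq1$ and give the vertices independent uniform labels. Call $v$ a \emph{centre} if it has the smallest label in $B_{2r}(v)$. The balls of radius $r$ around the centres are vertex-disjoint. For each centre $v$, replace the edges of $\M$ inside $B_r(v)$ by the maximum weight matching of $B_r^\M(v)$. The latter is unique, since distinct finite sets of edges almost surely have distinct weights. The result is a unimodular matching $\M'$.

Let each centre $v$ send the mass $w_{\M'}(x)-w_\M(x)$ to each vertex $x$ of $B_r(v)$. In total $v$ sends $2\gamma_r(v)$. The root receives $w_{\M'}(o)-w_\M(o)$, from at most one centre, and this is at most $2S$ in absolute value. We may thus apply the mass transport principle to the positive and negative parts and subtract:
\[
0\ \ge\ m\big(\perf(\M')-\perf(\M)\big)=2\,\E\big[\gamma_r(o)\,\mathbf 1_{o\text{ is a centre}}\big]=2\,\E\left[\frac{\gamma_r(o)}{|B_{2r}(o)|}\right],
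\]
where $|\cdot|$ counts vertices. Hence, almost surely, $\gamma_r(o)=0$ for all $r$. Propositions~\ref{prop:generic} and~\ref{prop:rigid} give $\M=\Mopt$.
\end{proof}

\section{From finite graphs to the tree: Theorem~\ref{th:main}}\label{sec:finite}

Here the root may be a vertex or a directed edge, and $\omega$ need not be integrable.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By (T), the sequence $(G_n,w_n,M_n)$ is tight. Let $(\T,w,\M)$ be a subsequential limit in law. Since $M_n$ has maximum weight, all its gains $\gamma_r$ vanish. The gains at the root are continuous, so almost surely $\M$ satisfies $\gamma_r(o)=0$ for all $r$. By Propositions~\ref{prop:generic} and~\ref{prop:rigid}, $\M=\Mopt$ almost surely. All subsequential limits therefore have the law of $(\T,w,\Mopt)$.
\end{proof}

\section{The law of the messages: Theorem~\ref{th:law}}\label{sec:law}

\begin{proof}[Proof of Theorem~\ref{th:law}]
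Let $\Psi$ be the map that sends the law of the $Z_i$ to the law of the right-hand side of \eqref{eq:law}. If $(u,v)$ points away from the root, the branching property shows that $Z_k(u,v)$ has law $\Psi^k\delta_0$, and that the law $\zeta$ of its limit $Z(u,v)$ is fixed by $\Psi$.

The map $\Psi$ reverses the stochastic order, and any fixed point dominates $\delta_0$. So any fixed point lies between $\Psi^{2k}\delta_0$ and $\Psi^{2k+1}\delta_0$ for all $k$. Both sequences converge to $\zeta$.
\end{proof}

\begin{remark}
Given the weighted ball $B_r(o)$, the messages on its edges from level $r-1$ to level $r$ are i.i.d.\ with law $\zeta$. Equation~\eqref{eq:rec} yields the other messages in the ball, and \eqref{eq:rule} yields the matching. This is the description of the law of the optimal matching given in \cite[Section~3.1]{ELMP}.
\end{remark}

\section{Application: the density of the matching}\label{sec:appl}

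\begin{proof}[Proof of Corollary~\ref{cor:density}]
The indicator that the root edge is in the matching is continuous. By Theorem~\ref{th:main}, the limit is therefore $\Prob(\vec o\in\Mopt)$. The weight of $\vec o$ and its two messages are independent, so this equals $\Prob(W>Z+Z')$. Formula \eqref{eq:sym}, with $g_-(0)=q$, evaluates it as
\[
\sum_{k\ge0}\frac{(k+1)\pi(k+1)}{m}\cdot\frac{1-q^{k+1}}{k+1}=\frac{1-\phi(q)}{m}.\qedhere
\]
\end{proof}

\end{document}
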